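\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\U{\mathcal U}
\def\W{\mathcal W}
\def\K{\mathcal K}
\def\A{\mathbf A}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title[Loss of mass for $p$-Laplacian diffusion]{Loss of mass and near field asymptotics for $p$-Laplacian diffusion in unbounded domains. A Wiener test and the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative integrable solutions of $\partial_tu=\Delta_pu^m$ with zero Dirichlet data in an arbitrary domain of $\R^N$, in the range of exponents where point-source solutions of finite mass exist. We prove that the boundary absorbs all the mass if and only if a capacitary integral diverges. For $p\ne2$ this is not the Wiener integral of nonlinear potential theory: the exponent $1/(p-1)$ is absent. The same integral gives two-sided rates. In particular, a bounded hole does not absorb all the mass in the critical case $p=N\ge3$, contrary to the analogy with the planar porous medium equation. In that case we find the behavior in all scales, and the exact rate at which the mass reaches its limit, by adapting the matching method of Cort\'azar, Quir\'os and Wolanski.
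\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a connected open set. Its complement $E$, the hole, may be unbounded, disconnected and irregular. We want to determine the effect of $E$ on the large time behavior of solutions to
\begin{equation}\label{P}\tag{P}
\partial_tu=\Delta_pu^m\ \text{ in }\Omega\times\R_+,\qquad u=0\ \text{ on }\partial\Omega\times\R_+,\qquad u(\cdot,0)=u_0\ \text{ in }\Omega,
\end{equation}
where $\Delta_pv=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$ and $u_0\in L^1(\Omega)$ is nonnegative and nontrivial. We always assume that
$$
p>1,\qquad m>0,\qquad N(q-1)+p>0,\qquad\text{where }q=m(p-1).
$$
This includes slow ($q>1$) and fast ($q<1$) diffusion. The choice $m=1$ gives the $p$-Laplacian evolution equation with $p>2N/(N+1)$.

\medskip
\noindent\emph{Notation. } Solutions are extended by zero to $E$. The mass $M(t)=\int u(\cdot,t)$ is nonincreasing, and $M_\infty$ is its limit.

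\medskip
\noindent\textsc{The problem in the whole space. }
Put $\beta=1/(N(q-1)+p)$, $\alpha=N\beta$ and $\kappa=m-\frac1{p-1}$. The point-source solution of mass $M$ is
$$
\U(x,t;M)=MR^{-N}F(x/R),\qquad R=(M^{q-1}t)^\beta,
$$
where
\begin{equation}\label{profile}
F(\xi)=F_0\big(1-\kappa bF_0^{-\kappa}|\xi|^{\frac p{p-1}}\big)_+^{1/\kappa},\qquad b=\tfrac{p-1}{mp}\beta^{\frac1{p-1}}.
\end{equation}
The constant $F_0$ is fixed by $\int F=1$, and $(1-\kappa s)_+^{1/\kappa}$ means $\mathrm e^{-s}$ if $\kappa=0$. These solutions increase with $M$. When $E=\emptyset$ the mass is conserved and
\begin{equation}\label{cauchy}
\lim_{t\to\infty}\|u(\cdot,t)-\U(\cdot,t;M(0))\|_{L^1(\R^N)}=0.
\end{equation}
See \cite{Ag,ABC,KV}; the result passes from dense classes of data to all of $L^1$ by contraction. Conservation and loss of mass in nonlinear diffusion are surveyed in \cite{Vsurvey}.

\medskip
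\noindent\textsc{Holes when $p=2$. }
For the heat equation, $M_\infty=0$ means that Brownian motion hits $E$ almost surely, and this is decided by Wiener's test at infinity \cite{IM}. For the porous medium equation outside a bounded hole, the theory rests on the conservation of $\int u\phi$, where $\phi$ is harmonic and vanishes on $\partial\Omega$. It gives $M_\infty>0$ if $N\ge3$ \cite{BQV}. If $N=2$, the mass decays like $1/\log t$ and the far field is a point-source solution with variable mass \cite{GG}. Cort\'azar, Quir\'os and Wolanski \cite{CQW} then found the planar near field. They showed that $u^m$ is there a multiple of $\phi$, whose amplitude is read off from the far field by means of barriers.

\medskip
\noindent\textsc{Holes when $p\ne2$. }
Now no such conservation law is available. The closest results are due to Iagar and V\'azquez, and concern bounded holes with $m=1$ and $p>2$. Part of the mass survives if $p<N$ \cite{IV1}, while for $p>N$ the far field is a dipole-like solution with anomalous exponents \cite{IV2}. For $p=N$, the description in \cite{IV1} follows the planar porous medium case, with a mass that vanishes logarithmically.\footnote{The results of \cite{IV1,IV2,LMQZ} are quoted from memory. None of them is used in our proofs.} We will see that this last description has to be corrected. For general holes we know of no earlier criterion to decide whether $M_\infty=0$.

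\medskip
\noindent\textsc{A test for the total loss of mass. }
Let $B_r=\{|x|<r\}$. For a compact subset $\K$ of an open set $D$, let $\capa_p(\K,D)$ be the infimum of $\int|\nabla\varphi|^p$ over nonnegative $\varphi\in C_c^\infty(D)$ with $\varphi\ge1$ on $\K$. We define
$$
\delta(r)=\frac{\capa_p(E\cap\overline B_r,B_{2r})}{r^{N-p}},\qquad \W(r)=\int_r^\infty\delta(s)\,\frac{ds}s.
$$

\begin{teo}\label{T1}
Let $u$ be the solution to \eqref{P}. Then $M_\infty=0$ if and only if $\W(1)=\infty$. If $\W(1)<\infty$, then
\begin{equation}\label{outerL1}
\lim_{t\to\infty}\|u(\cdot,t)-\U(\cdot,t;M_\infty)\|_{L^1(\R^N)}=0.
\end{equation}
If in addition $u_0$ is bounded and has bounded support, there are $c,C>0$ such that
\begin{equation}\label{rate1}
c\,\W(t^\beta)\le M(t)-M_\infty\le C\,\W(t^\beta)\quad\text{for large }t.
\end{equation}
\end{teo}

The test depends neither on $m$ nor on $u_0$. One might have expected instead the integral $\int^\infty\delta(r)^{1/(p-1)}\,dr/r$, whose local version governs boundary regularity, both for $\Delta_p$ \cite{KM} and for the evolution equation in cylinders \cite{KL}. The two tests differ for every $p\in(1,N)$, $p\ne2$. Indeed, let $E$ be the union of the closed balls with centers $2^je_1$ and radii $2^jj^{-\gamma/(N-p)}$, with $\gamma>0$ and $j$ large. Then $\delta(r)$ is comparable to $(\log r)^{-\gamma}$. Some mass survives exactly when $\gamma>1$, whereas the classical integral converges exactly when $\gamma>p-1$. Capacitary sums without the exponent $1/(p-1)$ have appeared before in an elliptic question, the behavior of $p$-superharmonic functions at a singularity \cite{LMQZ}.

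For a bounded hole with nonempty interior, $\delta(r)$ is comparable for large $r$ to $r^{p-N}$, $(\log r)^{1-N}$ or $1$, according as $p<N$, $p=N$ or $p>N$. This gives the following.

\begin{coro}\label{C1}
A bounded hole with nonempty interior absorbs all the mass if and only if $p>N$ or $p=N=2$.
\end{coro}

\noindent\textsc{Outer behavior when the mass vanishes. }
A far field with variable mass, as in \cite{GG}, occurs for every hole whose capacity density tends to zero.

\begin{teo}\label{T2}
Assume that $\W(1)=\infty$ and $\delta(r)\to0$ as $r\to\infty$. Let $u_0$ be bounded and compactly supported in $\Omega$. Then $M(t)>0$ for all $t$, $M(2t)/M(t)\to1$, and
\begin{equation}\label{relative}
\|u(\cdot,t)-\U(\cdot,t;M(t))\|_{L^1(\R^N)}=o(M(t))\quad\text{as }t\to\infty.
\end{equation}
Moreover, with $R(t)=(M(t)^{q-1}t)^\beta$, there are $c,C>0$ such that
\begin{equation}\label{rate2}
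c\int_1^{R(t)}\delta(r)\,\frac{dr}r\le\log\frac1{M(t)}\le C\int_1^{R(t)}\delta(r)\,\frac{dr}r\quad\text{for large }t.
\end{equation}
\end{teo}

\noindent\textsc{Inner behavior in the critical case. }
Let $p=N\ge3$, and let $E$ be the closure of a bounded Lipschitz open set containing the origin. The relevant stationary problem is
\begin{equation}\label{S}\tag{S}
\Delta_N\phi=0\ \text{ in }\Omega,\qquad\phi=0\ \text{ on }\partial\Omega,\qquad \phi-\log|x|\in L^\infty(\Omega).
\end{equation}

\begin{teo}\label{T3}
Let $p=N\ge3$ and $m>0$, let $E$ be as above, and let $\phi$ be the solution to \eqref{S}. For every nontrivial nonnegative $u_0\in L^1(\Omega)$ we have $M_\infty>0$ and
\begin{equation}\label{global}
\lim_{t\to\infty}t^\alpha(\log t)^{\frac1m}\sup_{x\in\Omega}
\frac{\Big|u(x,t)-\Big(\frac{\phi(x)}{\beta\log t}\Big)^{\frac1m}\U(x,t;M_\infty)\Big|}{\big(\log(|x|+\mathrm e)\big)^{\frac1m}}=0.
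\end{equation}
Furthermore,
\begin{equation}\label{masslaw}
\frac{M(t)}{M_\infty}=1+\frac{c_*+o(1)}{(N-2)(\log t)^{N-2}},\qquad
c_*=\frac{(N-1)^{2N-2}}{(N-1)!}\prod_{j=1}^{N-2}(1+j\kappa).
\end{equation}
\end{teo}

So there is a logarithmic factor in the near field, but none in the leading term of the far field. The constant $c_*$ does not depend on the hole. For instance, if $m=1$ and $p=N=3$, then $M(t)/M_\infty=1+(12+o(1))/\log t$. Formula \eqref{masslaw} is the integrated form of the law $M'\approx-c_*M/(t(\log t)^{N-1})$. For $N=2$, where $c_*=1$, this law gives the decay $1/\log t$ of \cite{GG}, which explains why the plane is exceptional.

\medskip
\noindent\textsc{The method. }
The guiding idea comes from \cite{CQW}: near the hole $u^m$ is almost stationary, and its amplitude is imposed by the far field. There the far field was known in advance from the conservation law. Here we also run the matching in the opposite direction, since the flux of the stationary profile tells us how the mass of the far field changes. For arbitrary holes we do this in integral form, with parabolic versions of classical estimates between Riesz measures and capacities \cite{HKM,KM}. For Theorem~\ref{T3} we use barriers, and borrow two devices from \cite{CQW}: raising a stationary solution to the power $1-1/\log t$, and cutting $\phi$ at a small positive level. A gluing argument removes the need for their hypothesis $\nabla\phi\ne0$. We do not obtain a formula for $M_\infty$, nor the near field for unbounded holes.

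\medskip
\noindent\textsc{Organization of the paper. }
Section~\ref{s2} collects preliminary facts. The mass absorbed by the hole is estimated in Section~\ref{s3}, and Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{s4}. Sections~\ref{s5}--\ref{s8} contain the proof of Theorem~\ref{T3}.

\medskip
\noindent\emph{Notations. } We write $v=u^m$ and $\A(\xi)=|\xi|^{p-2}\xi$. We fix $\sigma\in(0,1/\beta)$ such that $(N+\sigma)(q-1)+p>0$, and set
$$
\Psi(x)=(1+|x|)^{-N-\sigma},\qquad\bar\delta(r)=\sum_{i\ge0}2^{-\sigma i}\delta(2^ir).
$$
All constants may depend on $N,p,m,\sigma$.

\section{Preliminaries}\label{s2}

For smooth bounded domains and bounded data, problem \eqref{P} has a unique weak solution of finite energy, and comparison holds \cite{AL,Otto}. In general, \emph{the solution} is the increasing limit of the solutions $u_n$ with data $\min(u_0,n)$ in smooth domains $\Omega_n\Subset\Omega$ that exhaust $\Omega$. We will use the following standard properties.

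\smallskip
\noindent(a) We have $u\in C([0,\infty);L^1)$, and solutions form a semigroup of order preserving contractions in $L^1$. They increase with $\Omega$, and stay below any bounded nonnegative supersolution in $\R^N$ with larger initial data. For $\lambda,\rho>0$, the function $\lambda u(\rho x,\lambda^{q-1}\rho^pt)$ is a solution in $\Omega/\rho$. The capacity density of this domain is $\delta(\rho\,\cdot)$.

\smallskip
\noindent(b) $\|u(\cdot,t)\|_\infty\le\min\{\|u_0\|_\infty,\,CM(0)^{p\beta}t^{-\alpha}\}$; see \cite{Vbook}.

\smallskip
\noindent(c) The equation holds in $\mathcal D'(\Omega\times\R_+)$, and $\nabla v\in L^p(\R^N\times(t_1,t_2))$ for $0<t_1<t_2$. Let $g$ be Lipschitz and nondecreasing with $g(0)=0$, and let $\Gamma(u)=\int_0^ug(s^m)\,ds$. By the chain rule of \cite{AL}, for every $\psi\in C_c^1(\R^{N+1})$,
\begin{equation}\label{chain}
\int_{t_1}^{t_2}\!\!\int\A(\nabla v)\cdot\nabla\big(g(v)\psi\big)=\int_{t_1}^{t_2}\!\!\int\Gamma(u)\partial_t\psi-\Big[\int\Gamma(u)\psi\Big]_{t_1}^{t_2}.
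\end{equation}
For bounded data one may take $t_1=0$.

\smallskip
\noindent(d) Bounded nonnegative solutions satisfy interior H\"older estimates that depend only on their bound \cite{BDGLS,BDL,Iv,PV}. Hence, for uniformly bounded families, $L^1$ convergence implies uniform convergence at a positive distance from the parabolic boundary.

\smallskip
\noindent(e) If $q\le1$ and $t>0$, then $u(\cdot,t)$ is either positive in $\Omega$ or identically zero, by Harnack's inequality \cite{BDGLS,Tr}. If $q>1$, then $t^{1/(q-1)}u$ is nondecreasing \cite{BC}, so the positivity set grows. It eventually covers any compact subset of $\Omega$, by comparison with small point-source solutions along chains of balls. In both cases, for each compact $\K\subset\Omega$ there are $T,\ep>0$ with $u(\cdot,T)\ge\ep\chi_\K$.

\smallskip
The function $\delta$ is bounded. Poincar\'e's inequality, $\int\varphi^p\le Cr^p\int|\nabla\varphi|^p$ for $\varphi$ supported in $B_{4r}$, and multiplication by a cutoff give
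\begin{equation}\label{cap}
|E\cap B_r|\le Cr^N\delta(r),\qquad\delta(r)\le C\delta(s)\quad\text{for }r\le s\le2r.
\end{equation}
In particular,
\begin{equation}\label{capsum}
\delta(r)\le C\int_r^{2r}\delta(s)\,\frac{ds}s,\qquad\sum_{j\ge0}\bar\delta(2^jr)\le C\,\W(r).
\end{equation}

We also need a bound for the tails that does not depend on the domain.

\begin{lema}\label{tails}
If $u_0\le K\Psi$, then
$$
u(x,t)\le C_K(1+t)^{-\alpha}\Psi\big(x/(1+t)^\beta\big)\quad\text{for all }t\ge0.
$$
If moreover $M(0)\le1$, then for $t\ge T_K$ the constant $C_K$ can be replaced by a constant $K_0$ independent of $K$. None of $C_K$, $T_K$, $K_0$ depends on $\Omega$.
\end{lema}

\begin{proof}
Let $\gamma=N+\sigma$, $\theta=2^{\beta\sigma/2}$ and $h(t)=\||x|^\gamma u(\cdot,t)\|_\infty$. We claim that, if $u(\cdot,t_1)\le U$, then for $t_1\le t\le t_1+\tau$,
\begin{equation}\label{onestep}
h(t)\le\theta B,\qquad B=\max\big\{h(t_1),\,C_1U(\tau U^{q-1})^{\gamma/p}\big\}.
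\end{equation}
Consider $S=B\big(1+(\theta-1)(t-t_1)/\tau\big)|x|^{-\gamma}$, and let $\ell=(B/U)^{1/\gamma}$. Where $S\le U$ we have $|x|\ge\ell$. Since $\gamma(q-1)+p>0$, in that region
$$
\Delta_pS^m\le CS^q|x|^{-p}\le CU^{q-1}\ell^{-p}S\le CC_1^{-p/\gamma}\,\frac S\tau,\qquad\partial_tS\ge\frac{\theta-1}\theta\,\frac S\tau.
$$
So $\min(S,U)$ is a supersolution if $C_1$ is large, and \eqref{onestep} follows.

Taking $t_1=0$, $\tau=1$ and $U=K$, we bound $h$ on $[0,1]$ in terms of $K$. Next we take $t_1=\tau=2^j$ and $U=C\tau^{-\alpha}$, given by (b). The second entry of the maximum is then $C\theta^{2j}$. By induction,
$$
h(t)\le Ct^{\beta\sigma}+Ch(1)t^{\beta\sigma/2}\quad\text{for }t\ge1,
$$
where $C$ depends only on an upper bound for $M(0)$. Together with (b), this gives both assertions.
\end{proof}

\section{The flux into the hole}\label{s3}

In this section we show that the fraction of mass lost while the solution has width $r$ is essentially $\delta(r)$.

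Take $g(v)=\min(v/\ep,1)$ and $\psi\ge0$ in \eqref{chain}, and let $\ep\to0$. We find that $\mu=\Delta_pv-\partial_tu$ is a nonnegative measure in $\R^N\times\R_+$. It is supported in $E\times\R_+$. Since $u$ is continuous in $L^1$, it does not charge time slices, and
\begin{equation}\label{mu}
\int_{\R^N\times(t_1,t_2)}\psi\,d\mu=\int_{t_1}^{t_2}\!\!\int\big(u\,\partial_t\psi-\A(\nabla v)\cdot\nabla\psi\big)-\Big[\int u\psi\Big]_{t_1}^{t_2}
\end{equation}
for $\psi\in C^1_c(\R^{N+1})$. We begin with the bound from above.

\begin{lema}\label{fluxabove}
Let $u_0$ be bounded and $0\le\varphi\in C_c^\infty(B_{2r})$. Assume that $u\le U$ in $\operatorname{supp}\varphi\times[0,T]$. Set $X=Ur^p+U^qT$ and $\mathcal E=\int|\nabla\varphi|^p$. Then
$$
\int_0^T\!\!\int|\nabla v|^p\varphi^p\le CU^mX\mathcal E,\qquad\int_{\R^N\times(0,T)}\varphi^p\,d\mu\le CX\mathcal E.
$$
\end{lema}

\begin{proof}
We use \eqref{chain} with $g(v)=v$ and $\psi=\varphi^p$. By Young's inequality,
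$$
\int_0^T\!\!\int|\nabla v|^p\varphi^p\le CU^{m+1}\int\varphi^p+CU^{mp}T\mathcal E.
$$
Poincar\'e's inequality now gives the first estimate. From it, \eqref{mu} and H\"older's inequality we get
$$
\int_{\R^N\times(0,T)}\varphi^p\,d\mu\le CUr^p\mathcal E+C(U^mX\mathcal E)^{1-\frac1p}(T\mathcal E)^{\frac1p}.
$$
The last term equals $C\mathcal EX^{1-1/p}(U^qT)^{1/p}$, which is at most $CX\mathcal E$.
\end{proof}

\begin{prop}\label{lossabove}
If $u\le K\Psi$ for $0\le t\le T$, then $M(0)-M(T)\le C\bar\delta(1)$, where $C=C(K,T)$ does not depend on $\Omega$.
\end{prop}

\begin{proof}
Let $r=2^i$ with $i\ge1$. For $|x|\ge r/4$ we have $u\le U:=Cr^{-N-\sigma}$. By the choice of $\sigma$, $U^q\le CUr^p$, so that $X\le Cr^{p-N-\sigma}$.

Take a function admissible for $\capa_p(E\cap\overline B_r,B_{2r})$, and multiply it by a cutoff that vanishes in $B_{r/4}$ and equals one outside $B_{r/2}$. By Poincar\'e's inequality, its energy grows at most by a fixed factor. Lemma~\ref{fluxabove} yields
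$$
\mu\big(\{r/2\le|x|\le r\}\times(0,T)\big)\le Cr^{-\sigma}\delta(r).
$$
In the same way, without the cutoff, $\mu(\overline B_1\times(0,T))\le C\delta(1)$. Hence $\mu(\R^N\times(0,T))\le C\bar\delta(1)$.

It remains to see that no mass escapes to infinity. Let $\zeta_r$ be a standard cutoff, equal to one in $B_{r/2}$ and supported in $B_r$. We apply the first estimate of Lemma~\ref{fluxabove} with an annular cutoff $\varphi$ equal to one on $\operatorname{supp}\nabla\zeta_r$. H\"older's inequality gives, as before,
$$
\int_0^T\!\!\int|\nabla v|^{p-1}|\nabla\zeta_r|\le CXr^{N-p}\le Cr^{-\sigma}.
$$
Taking $\psi=\zeta_r$ in \eqref{mu} and letting $r\to\infty$, we get $M(0)-M(T)=\mu(\R^N\times(0,T))$.
\end{proof}

For the bound from below we use the solution itself as a test function for the capacity.

\begin{lema}\label{fluxbelow}
Let $k>0$, $\Lambda>1$ and $Q=B_2\times(\Lambda-1,\Lambda)$. There is $C=C(k)$ such that every solution, in any domain, satisfies
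$$
\delta(1)\le C\big(M(\Lambda-1)-M(\Lambda)+|\{u\le k\}\cap Q|\big).
$$
\end{lema}

\begin{proof}
We work with an approximation $u_n$, and denote the corresponding objects by $v_n$, $\mu_n$, $M_n$. Let $l=k^m$ and $w=(l-v_n)_+$. Choose $\zeta\in C_c^\infty(Q)$, $0\le\zeta\le1$, equal to one in $B_{3/2}\times J$, where $J$ is an interval of length $1/2$. Put $\psi=\zeta^p$.

We combine \eqref{chain}, for $g(v_n)=l-w$, with \eqref{mu} multiplied by $l$. This gives
$$
\iint|\nabla w|^p\psi=l\int\psi\,d\mu_n+\iint\big(\Gamma(u_n)-lu_n\big)\partial_t\psi+\iint w\,\A(\nabla v_n)\cdot\nabla\psi.
$$
Up to an additive constant, which does not affect the integral, $\Gamma(u_n)-lu_n$ equals $\int_{u_n}^\infty(l-s^m)_+\,ds$. This function, like $w$, is bounded and vanishes where $u_n\ge k$. Since $u_n$ has compact support, $\mu_n(Q)\le M_n(\Lambda-1)-M_n(\Lambda)$. Thus, by Young's inequality,
$$
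\iint|\nabla(w\zeta)|^p\le C\big(M_n(\Lambda-1)-M_n(\Lambda)+|\{u_n<k\}\cap Q|\big).
$$
For almost every $t\in J$, the function $w\zeta/l$ lies in $W_0^{1,p}(B_2)$ and equals one near $E\cap\overline B_1$. So the left-hand side is at least $l^p\delta(1)/2$. We conclude by letting $n\to\infty$, since $u_n$ increases to $u$.
\end{proof}

The far field will tell us that $\{u\le k\}$ is small. Whenever $M(s)>0$, we set $R(s)=(M(s)^{q-1}s)^\beta$ and
\begin{equation}\label{rescaled}
u^s(x,t)=M(s)^{-1}R(s)^Nu(R(s)x,st).
\end{equation}
This is a solution in $\Omega/R(s)$, with unit mass at $t=1$. Let $\bar u^s$ be the solution in $\R^N$ that coincides with it at $t=1$. Then $u^s\le\bar u^s$, and by conservation of mass in $\R^N$,
\begin{equation}\label{gap}
\|\bar u^s(\cdot,t)-u^s(\cdot,t)\|_1=1-M(st)/M(s)\quad\text{for }t\ge1.
\end{equation}

\begin{prop}\label{lossbelow}
There are $\Lambda\ge3$ and $C>0$ with the following property. If $M(t)>0$ for all $t$ and \eqref{relative} holds, then
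$$
\delta(R(s))\le C\big(1-M(\Lambda s)/M(s)\big)\quad\text{for large }s.
$$
\end{prop}

\begin{proof}
Choose $\Lambda\ge3$ and $k>0$ such that $\U(\cdot,\cdot\,;1)\ge3k$ in $Q=B_2\times(\Lambda-1,\Lambda)$. By \eqref{relative}, $\bar u^s(\cdot,1)\to F$ in $L^1$. By (a), (b) and (d), $\bar u^s\to\U(\cdot,\cdot\,;1)$ uniformly in $Q$. Hence $\bar u^s\ge2k$ in $Q$ for large $s$, and \eqref{gap} gives
$$
k\,|\{u^s\le k\}\cap Q|\le1-M(\Lambda s)/M(s).
$$
Now apply Lemma~\ref{fluxbelow} to $u^s$.
\end{proof}

\section{Outer behavior for arbitrary holes}\label{s4}

We now add up the contributions of all scales.

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose first that $M_\infty>0$. Let $\bar u$ be the solution in $\R^N$ that coincides with $u$ at time $T$. As in \eqref{gap}, $\|\bar u(\cdot,t)-u(\cdot,t)\|_1\le M(T)-M_\infty$. By \eqref{cauchy},
$$
\limsup_{t\to\infty}\|u(\cdot,t)-\U(\cdot,t;M_\infty)\|_1\le2(M(T)-M_\infty).
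$$
Letting $T\to\infty$ we obtain \eqref{outerL1}, and hence \eqref{relative}. Since $R(s)/s^\beta$ has a positive limit, Proposition~\ref{lossbelow} and \eqref{cap} give $\eta\in(0,1]$ such that
$$
\delta(\eta s^\beta)\le C\big(M(s)-M(\Lambda s)\big)\quad\text{for large }s.
$$
We integrate over $(t,\infty)$ with respect to $ds/s$, and find
$$
\W(t^\beta)\le\W(\eta t^\beta)\le C\int_t^{\Lambda t}\big(M(s)-M_\infty\big)\frac{ds}s\le C\big(M(t)-M_\infty\big).
$$
This shows that $\W(1)<\infty$, and proves the lower bound in \eqref{rate1}.

Suppose next that $u_0\le K\Psi$. For $s\ge1$, Lemma~\ref{tails} allows us to apply Proposition~\ref{lossabove} to $s^\alpha u(s^\beta x,s+st)$, with constants independent of $s$. We get $M(s)-M(2^{1/\beta}s)\le C\bar\delta(s^\beta)$. Likewise, $M(0)-M(1)\le C\bar\delta(1)$. By \eqref{capsum},
\begin{equation}\label{total}
M(0)-M_\infty\le C\,\W(1),\qquad M(t)-M_\infty\le C\,\W(t^\beta)\quad\text{for }t\ge1,
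\end{equation}
where $C$ depends on $K$ but not on $\Omega$. This includes the upper bound in \eqref{rate1}.

Finally, let $\W(1)<\infty$ and let $u_0$ be arbitrary. For large $\rho$, \eqref{cap} and \eqref{capsum} provide a compact set $\K\subset\Omega\cap B_\rho$ with $|\K|\ge|B_\rho|/2$. By \eqref{total}, the solution in $\Omega/\rho$ with data $\chi_{\K/\rho}$ has limit mass at least $|B_1|/2-C\W(\rho)$. This is positive if $\rho$ is large. By scaling, the solution in $\Omega$ with data $\ep\chi_\K$ has positive limit mass for every $\ep>0$. Property (e) and comparison give $M_\infty>0$.
\end{proof}

When the mass tends to zero we have to renormalize at each scale. Let us say that $u$ is \emph{$K$-localized at scale $\rho$} at time $s$ if
$$
M(s)>0\qquad\text{and}\qquad u(x,s)\le KM(s)\rho^{-N}\Psi(x/\rho).
$$

\begin{prop}\label{iteration}
Assume that $\W(1)=\infty$ and $\delta(r)\to0$. For each $K$ there is $\rho_K$ such that the conclusions of Theorem~\ref{T2} hold for every solution which is, at some time $s_0$, $K$-localized at a scale $\rho_0\ge\rho_K$. Moreover, for large $t$,
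\begin{equation}\label{localized}
u(x,t)\le CM(t)R(t)^{-N}\Psi(x/R(t)).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $K\ge2K_0$. Fix $T\ge\max(T_K,\Lambda)$ such that $(1+T)^\beta=2^n$ with $n$ an integer. Define recursively
$$
\rho_j=2^{nj}\rho_0,\qquad M_j=M(s_j),\qquad\tau_j=M_j^{1-q}\rho_j^{1/\beta},\qquad s_{j+1}=s_j+T\tau_j.
$$
Suppose that $u$ is $K$-localized at scale $\rho_j$ at time $s_j$. Then the solution $M_j^{-1}\rho_j^Nu(\rho_jx,s_j+\tau_jt)$ starts below $K\Psi$ with unit mass. Lemma~\ref{tails} and Proposition~\ref{lossabove} give
\begin{equation}\label{ratio}
1-M_{j+1}/M_j\le C\bar\delta(\rho_j),
\end{equation}
with $C=C(K)$. Since $\bar\delta(r)\to0$, the right-hand side is at most $1/2$ if $\rho_K$ is large. The second part of Lemma~\ref{tails} and the inequality $K_0M_j\le KM_{j+1}$ show that $u$ is $K$-localized at scale $\rho_{j+1}$ at time $s_{j+1}$. So the construction never stops.

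By \eqref{ratio}, $M_{j+1}/M_j\to1$, and hence $\tau_{j+1}/\tau_j\to1+T$. The Stolz--Ces\`aro theorem gives $s_j/\tau_j\to1$. Therefore
$$
s_{j+1}/s_j\to1+T,\qquad R(s_j)/\rho_j\to1,\qquad M(2t)/M(t)\to1.
$$
Lemma~\ref{tails}, applied on each interval $[s_j,s_{j+1}]$, now yields \eqref{localized}.

Consider the solutions in $\R^N$ with unit mass and data below $C\Psi$. After one unit of time they form a precompact subset of $L^1$, by (d) and Lemma~\ref{tails}. By contraction, \eqref{cauchy} holds uniformly in this class. In view of \eqref{localized} and \eqref{gap}, there is a function $\epsilon(t)\to0$ such that, for each fixed $t\ge1$,
$$
\limsup_{s\to\infty}\|u^s(\cdot,t)-\U(\cdot,t;1)\|_1\le\epsilon(t).
$$
We undo the scaling \eqref{rescaled}, use that $M(st)/M(s)\to1$, and then let $t\to\infty$. This proves \eqref{relative}.

For large $j$ we have $\Lambda s_j\le s_{j+1}$. So \eqref{cap}, Proposition~\ref{lossbelow} and \eqref{ratio} imply
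$$
c\int_{\rho_{j-1}/2}^{\rho_j/2}\delta(r)\,\frac{dr}r\le\log\frac{M_j}{M_{j+1}}\le C\bar\delta(\rho_j).
$$
By \eqref{capsum} and the boundedness of $\delta$,
$$
\sum_{j<J}\bar\delta(\rho_j)\le C\sum_{i\ge0}2^{-\sigma i}\int_1^{2^i\rho_J}\delta(r)\,\frac{dr}r\le C\int_1^{\rho_J}\delta(r)\,\frac{dr}r+C.
$$
Summing in $j$ gives \eqref{rate2}, since the integral diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For large $\rho$, choose a compact set $\K\subset\Omega\cap B_\rho$ that contains $\operatorname{supp}u_0$ and has $|\K|\ge|B_\rho|/2$. The solution $f$ with data $\chi_\K$ is initially $K$-localized at scale $\rho$, with $K$ independent of $\rho$. So Proposition~\ref{iteration} applies to $f$ if $\rho$ is large. Denote its mass and width by $M_f$ and $R_f$. By (a) and (e), there are $\ep,\lambda,T>0$ such that
$$
\ep f\big(x,\ep^{q-1}(t-T)\big)\le u(x,t)\le\lambda f(x,\lambda^{q-1}t)\quad\text{for }t\ge T.
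$$
We know that $M_f(2t)/M_f(t)\to1$ and that $f$ satisfies \eqref{localized}. Hence there is a fixed $K'$ such that, at all large times, $u$ is $K'$-localized at scale $R_f(t)$. Since $R_f(t)\to\infty$, Proposition~\ref{iteration} applies to $u$.
\end{proof}

\section{The stationary problem in the critical case}\label{s5}

From now on the hypotheses of Theorem~\ref{T3} are in force. In particular $\alpha=1/q$ and $\beta=1/(Nq)$. We fix $r_0>0$ and $r_1\ge\mathrm e$ with $B_{r_0}\subset E\subset B_{r_1}$, and denote by $\omega$ the area of the unit sphere.

\begin{prop}\label{stationary}
Problem \eqref{S} has a unique solution $\phi\in C(\overline\Omega)$, and it is positive in $\Omega$. If $\psi$ is smooth, vanishes near $E$ and equals one outside a ball, then
\begin{equation}\label{fluxphi}
\int_\Omega\A(\nabla\phi)\cdot\nabla\psi=\omega.
\end{equation}
\end{prop}

\begin{proof}
For existence we argue as in \cite{CQW}. Let $\phi_n$ be $N$-harmonic in $\Omega\cap B_n$, equal to zero on $\partial\Omega$ and to $\log(n/r_1)$ on $\partial B_n$. By comparison, the sequence increases and lies between $\log(|x|/r_1)$ and $\log(|x|/r_0)$. Its limit $\phi$ is positive and $N$-harmonic. It has finite energy on bounded sets and is continuous up to the Lipschitz boundary \cite{HKM}. Any two solutions satisfy $\phi_1\le(1+\ep)\phi_2$ near infinity, and hence everywhere, which gives uniqueness.

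The integral in \eqref{fluxphi} takes the same value for all $\psi$ of finite energy that vanish on $\partial\Omega$ and equal one near infinity. For $\psi=\min(\phi/k,1)$ this value is
$$
k^{N-1}\int|\nabla\psi|^N=k^{N-1}\capa_N\big(E,E\cup\{\phi<k\}\big).
$$
By comparison with concentric balls, it lies between $\omega k^{N-1}(k+C)^{1-N}$ and $\omega k^{N-1}(k-C)^{1-N}$. Let $k\to\infty$.
\end{proof}

Next we turn $\phi$ into a strict supersolution.

\begin{lema}\label{strict}
Let $\ep\in(0,1/2)$. For large $t_0$, set $L=\log t_0$ and $\rho=t_0^\beta/L^2$. There is a function $\Phi$ such that $\ep\le\Phi\le(1+\ep)\phi+2\ep$ in $\Omega$,
$$
-\Delta_N\Phi\ge cL^{-2}\rho^{-N}\ \text{ in }\Omega\cap B_\rho,\qquad\inf_{|x|\ge\rho}\Phi=(1+o(1))\beta L\ \text{ as }t_0\to\infty.
$$
\end{lema}

\begin{proof}
Let $C_2=1+2\max_{|x|=r_1}\phi$. Choose $r_2>r_1$ such that $C_2+\log|x|<(1+\ep)\phi$ for $|x|\ge r_2$. In the outer zone we use
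$$
\Phi_2=C_2+(\log|x|)^\nu,\qquad\nu=1-1/L.
$$
For $r_1\le|x|\le\rho$,
$$
-\Delta_N\Phi_2=(N-1)\nu^{N-1}(1-\nu)(\log|x|)^{(N-1)(\nu-1)-1}|x|^{-N}\ge cL^{-2}\rho^{-N}.
$$
Moreover, $(\log\rho)^\nu=(1+o(1))\beta L$.

In the inner zone, put $\Phi_0=(1+\ep)\phi+\ep$. Let $\Phi_1$ solve $-\Delta_N\Phi_1=\lambda>0$ in $\Omega\cap B_{r_2}$, with the boundary values of $\Phi_0$. Then $z=\Phi_1-\Phi_0\ge0$. By the inequality
\begin{equation}\label{monotone}
(\A(\xi)-\A(\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^N,
\end{equation}
we have $\int|\nabla(z-k)_+|^N\le C\lambda\int(z-k)_+$ for all $k\ge0$. Stampacchia's iteration gives $z\le C(r_2)\lambda^{1/(N-1)}$. We fix $\lambda$, independent of $t_0$, so that $z\le\ep$.

Now $\Phi_1<\Phi_2$ near $|x|=r_1$, and $\Phi_2<\Phi_1$ near $|x|=r_2$. Define $\Phi$ as $\Phi_1$ for $|x|\le r_1$, as $\min(\Phi_1,\Phi_2)$ for $r_1\le|x|\le r_2$, and as $\Phi_2$ for $|x|\ge r_2$. The minimum of two supersolutions is a supersolution, and $\lambda\ge cL^{-2}\rho^{-N}$ for large $t_0$. So $\Phi$ has the required properties.
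\end{proof}

\section{Control from above}\label{s6}

By Corollary~\ref{C1}, $M_\infty>0$. We write
$$
G(x,t)=\U(x,t;M_\infty),\qquad a(t)=\frac{G(0,t)^m}{\beta\log t}.
$$
Our goal is to show that $v$ is close to $a(t)\phi$ in the near field. Note that $a$ decreases to zero, since
\begin{equation}\label{amplitude}
a(t)^{N-1}=\frac{F_0^qM_\infty}{t(\beta\log t)^{N-1}}.
\end{equation}
We first record the information on the far field needed for the matching.

\begin{lema}\label{far}
For every $\eta>0$,
$$
\lim_{t\to\infty}t^\alpha\sup_{|x|\ge\eta t^\beta}|u(x,t)-G(x,t)|=0,\qquad\limsup_{t\to\infty}\frac{\|u(\cdot,t)\|_\infty}{G(0,t)}\le1.
$$
\end{lema}

\begin{proof}
The first assertion follows from \eqref{outerL1}, (b) and (d), applied to the functions $s^\alpha u(s^\beta x,st)$. For the second, let $\bar u\ge u$ be the solution in $\R^N$ that coincides with $u$ at time $T$. The same argument, now based on \eqref{cauchy}, gives $t^\alpha\|\bar u(\cdot,t)-\U(\cdot,t;M(T))\|_\infty\to0$. Let $T\to\infty$.
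\end{proof}

In the present range of exponents, $\partial_tu\in L^1_{\rm loc}(\R^N\times\R_+)$. Indeed, the usual energy estimate gives $\partial_tu^{(m+1)/2}\in L^2_{\rm loc}$, which suffices if $m\le1$. If $m>1$, then $q>1$, and one combines it with the estimate of \cite{BC}; see \cite{BG}. Comparison with our barriers in subdomains is therefore obtained by testing with an approximate sign function.

\begin{prop}\label{above}
For every $\ep\in(0,1/2)$ and all large $t_0$,
$$
v(x,t_0)\le(1+\ep)a(t_0)\big((1+\ep)\phi(x)+2\ep\big)\quad\text{in }\Omega.
$$
\end{prop}

\begin{proof}
Fix $\vartheta\in(0,1)$ with $\vartheta^{-\alpha m}<1+\ep/2$. Let $t_1=\vartheta t_0$ and $H=(1+\ep/2)G(0,t_0)^m$. By Lemma~\ref{far}, $v\le H$ for $t_1\le t\le t_0$ if $t_0$ is large. With $\Phi$, $L$ and $\rho$ as in Lemma~\ref{strict}, define
$$
V(x,t)=(1+\ep)a(t_0)\Phi(x)+H\,\frac{t_0-t}{t_0-t_1}.
$$
For large $t_0$ we have $V\ge v$ at $t=t_1$, on $\partial\Omega$, and for $|x|\ge\rho$.

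In $(\Omega\cap B_\rho)\times(t_1,t_0)$ we have $\ep a(t_0)\le V\le CH$. Hence
$$
|\partial_tV^{1/m}|\le CV^{1/m}\frac H{t_0V}\le Ct_0^{-1-\alpha}L.
$$
On the other hand, by Lemma~\ref{strict} and \eqref{amplitude},
$$
-\Delta_NV\ge c\,a(t_0)^{N-1}L^{-2}\rho^{-N}\ge c\,t_0^{-1-\alpha}L^{N-1}.
$$
The constants do not depend on $t_0$. Since $N\ge3$, the function $V^{1/m}$ is a supersolution for large $t_0$. We conclude that $v(\cdot,t_0)\le(1+\ep)a(t_0)\Phi$ in all of $\Omega$.
\end{proof}

\section{Control from below}\label{s7}

Since the amplitude $a$ decreases, a stationary subsolution is enough.

\begin{prop}\label{below}
Let $\ep\in(0,1/2)$. Let $\eta>0$ be so small that $G(x,t)^m\ge(1-\ep/2)G(0,t)^m$ for $|x|\le\eta t^\beta$. Then, for all large $t_0$,
$$
v(x,t_0)\ge(1-\ep)a(t_0)(\phi(x)-\ep)_+\quad\text{for }x\in\Omega,\ |x|\le\eta t_0^\beta.
$$
\end{prop}

\begin{proof}
On $|x|=\eta t^\beta$ we have $a(t)\phi(x)/G(0,t)^m\to1$. By Lemma~\ref{far}, there is $T_0>1$ such that
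\begin{equation}\label{lateral}
v(x,t)>(1-\ep)a(t)\phi(x)\quad\text{for }|x|=\eta t^\beta,\ t\ge T_0.
\end{equation}

We claim that, for some $T\ge T_0$, $u(\cdot,T)$ is positive on the compact set $\{\phi\ge\ep\}\cap\overline B_{\eta T^\beta}$. If $q\le1$ this is immediate from (e). If $q>1$, positivity persists, so \eqref{lateral} gives $u(\cdot,T)>0$ for $\eta T_0^\beta\le|x|\le\eta T^\beta$. The rest of the set lies in a fixed compact subset of $\Omega$, where (e) applies for large $T$.

By the claim, there is $c_0>0$ with $v(\cdot,T)\ge c_0(\phi-\ep)_+$ in $\Omega\cap B_{\eta T^\beta}$. Let $t_0>T$ be so large that $a(t_0)\le c_0$, and put $W=(1-\ep)a(t_0)(\phi-\ep)_+$. Then $\Delta_NW\ge0$, so $W^{1/m}$ is a stationary subsolution. By \eqref{lateral} and the monotonicity of $a$, it lies below $u$ on the parabolic boundary of
$$
\{x\in\Omega,\ |x|<\eta t^\beta,\ T<t<t_0\}.
$$
Comparison gives the result.
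\end{proof}

\begin{proof}[Proof of \eqref{global}]
Let $\ep$ and $\eta$ be as above, and put $Z(x,t)=a(t)\log(|x|+\mathrm e)$. We have to show that
$$
\Big(\frac vZ\Big)^{\frac1m}-\Big(\frac{\phi\,G^m}{Z\beta\log t}\Big)^{\frac1m}\to0\quad\text{uniformly in }\Omega.
$$
Let first $|x|\le\eta t^\beta$, with $t$ large. By Propositions~\ref{above} and~\ref{below}, the two quantities in parentheses are bounded by $C$ and differ by at most $C\ep$, with $C$ independent of $\ep$. So their $m$-th roots differ by at most $C\ep^{\min(1,1/m)}$.

For $|x|\ge\eta t^\beta$ we have $Z^{1/m}\ge ct^{-\alpha}$, so Lemma~\ref{far} allows us to replace $u$ by $G$. The remaining difference tends to zero for $|x|\le Kt^\beta$, because $\phi/(\beta\log t)\to1$ there. For $|x|\ge Kt^\beta$ it is bounded by $Ct^\alpha G$, which is uniformly small if $K$ is large. Since $\ep$ is arbitrary, the proof is complete.
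\end{proof}

\section{The mass in the critical case}\label{s8}

To finish, we compute the flux through a fixed annulus from the inner behavior.

\begin{proof}[Proof of \eqref{masslaw}]
Let $\psi$ be as in Proposition~\ref{stationary}. Let $\zeta\in C_c^\infty(\Omega)$ be nonnegative and equal to one on $\operatorname{supp}\nabla\psi$. By Propositions~\ref{above} and~\ref{below}, $v-a\phi=o(a)$ uniformly on $\operatorname{supp}\zeta$.

We multiply $\partial_tu=\Delta_Nv-\Delta_N(a\phi)$ by $(v-a\phi)\zeta^N$ and integrate over $\Omega\times(s,2s)$. The time derivative contributes
$$
\Big[\int\Big(\frac{u^{m+1}}{m+1}-a\phi u\Big)\zeta^N\Big]_s^{2s}+\int_s^{2s}\!\!\int a'\phi u\,\zeta^N=O\big(a(s)^{1+\frac1m}\big),
$$
which is $o(sa(s)^N)$ by \eqref{amplitude}. Let $Y=\int_s^{2s}\!\int\zeta^N|\nabla v-a\nabla\phi|^N$. From \eqref{monotone} we get
$$
cY\le o\big(sa(s)^N\big)+o(a(s))\int_s^{2s}\!\!\int\zeta^{N-1}\big(|\nabla v-a\nabla\phi|^{N-1}+|a\nabla\phi|^{N-1}\big).
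$$
By Young's inequality, $Y=o(sa(s)^N)$.

The function $\psi$ is an admissible test function, although it does not have compact support. Indeed, $\nabla v\in L^N(\R^N\times(s,2s))$, and the gradients of the cutoffs $\zeta_r$ are bounded in $L^N$, with supports going to infinity. The estimate for $Y$ and \eqref{fluxphi} then give
$$
\int\big(u(\cdot,s)-u(\cdot,2s)\big)\psi=\int_s^{2s}\!\!\int\A(\nabla v)\cdot\nabla\psi=(\omega+o(1))\int_s^{2s}a^{N-1}.
$$
We sum over $s=2^jt$, $j\ge0$. Since $\int u(\cdot,t)(1-\psi)=O(t^{-\alpha})$, formula \eqref{amplitude} yields
$$
M(t)-M_\infty=\big(\omega F_0^q\beta^{1-N}+o(1)\big)\frac{M_\infty}{(N-2)(\log t)^{N-2}}.
$$

It remains to identify the constant. We substitute $y=bF_0^{-\kappa}|\xi|^{N/(N-1)}$ in \eqref{profile}, and use that $1+(N-1)\kappa=q$. This gives
$$
1=\int F=\frac{(N-1)\,\omega F_0^q}{Nb^{N-1}}\int_0^\infty(1-\kappa y)_+^{1/\kappa}y^{N-2}\,dy=\frac{(N-1)!\,\omega F_0^q}{Nq\,b^{N-1}\prod_{j=1}^{N-2}(1+j\kappa)}.
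$$
Since $Nq\beta=1$ and $b^{N-1}=(N-1)^{2N-2}\beta^N$, we obtain $\omega F_0^q\beta^{1-N}=c_*$. This completes the proof of Theorem~\ref{T3}.
\end{proof}

\end{document}
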